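\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\Gro}{\mathfrak{G}}
\newcommand{\VP}{\mathrm{VP}}
\newcommand{\VNP}{\mathrm{VNP}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\per}{per}

\begin{document}
\title{Schubert polynomials and VNP-completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Schubert polynomials are complete for Valiant's class VNP in
characteristic different from $2$. Over an algebraically closed field, the
permanent is obtained from one Schubert polynomial of polynomial size by
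substituting variables and constants. Under oracle reductions, completeness
holds over every infinite field of characteristic different from $2$, already
for permutations with two descents, and also for Stanley symmetric polynomials
and for Demazure characters.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Aim and results}
Let $w$ be a permutation of $\{1,\dots,n\}$ and let
$\Sch_w\in\ZZ[x_1,\dots,x_n]$ be its Schubert polynomial \cite{LS1}. If $w$ has
one descent, then $\Sch_w$ is a Schur polynomial, and the Jacobi--Trudi
determinant computes it with $n^{O(1)}$ arithmetic operations. Determinantal
formulas are also known for vexillary and for $321$-avoiding permutations
(see \cite{Wachs,BJS}).

The complexity of $\Sch_w$ for general $w$ was studied by Mukhopadhyay and Qiao
\cite{MQ}. They showed that Schubert polynomials belong to Valiant's class
$\VNP$, and left open whether they are $\VNP$-hard.

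We answer this question. Let $K$ be an infinite field of characteristic
different from $2$, and let $\per_n$ be the permanent of a generic $n\times n$
matrix. The reductions mentioned below are recalled in Definition~\ref{def:red}.
We prove the following.
\begin{enumerate}
\item If $K$ is algebraically closed, then $\per_n$ is obtained from a Schubert
polynomial $\Sch_w$, with $w$ a permutation of $O(n^{15})$ letters, by replacing
each variable by a variable or a constant (Theorem~\ref{thm:proj}). Hence
Schubert polynomials are $\VNP$-complete under $p$-projections.
\item Schubert polynomials and Stanley symmetric polynomials of permutations
with two descents are $\VNP$-complete under $c$-reductions
(Theorem~\ref{thm:two}). The number two cannot be lowered unless $\VP=\VNP$.
\item Every Schubert polynomial reduces to a key polynomial, that is, to a
Demazure character of a general linear group (Theorem~\ref{thm:key}). Hence key
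polynomials are $\VNP$-complete under $c$-reductions.
\end{enumerate}

The proofs use Taylor expansions at regular vectors of the symmetric group,
which are the vectors with distinct coordinates. We show that inserting large
entries into a permutation $u$, and then specializing variables, extracts a
Taylor coefficient of $\Sch_u$ at such a vector. When $\Sch_u$ is a suitable
product, this coefficient is a permanent.

The closest earlier results concern symmetric polynomials. Bl\"aser and Jindal
\cite{BJ} compared the complexity of a symmetric polynomial with that of its
expression in elementary symmetric polynomials. We use their argument for (2)
and (3). Chaugule et al.\ \cite{CKL} reduced the determinant to Schur
polynomials, and we borrow their device of taking widely separated parts so that
different rows of a Jacobi--Trudi matrix involve different generators. Hardness
of monomial symmetric polynomials is studied in \cite{CLS,BCDJ}. The complexity
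of an individual coefficient of $\Sch_w$ is a different problem, for which we
refer to \cite{ARY}.

\subsection{Contents}
Section 2 collects the tools from complexity theory. Section 3 introduces an
operator $\Psi_c$ that produces Schubert polynomials, and Section 4 illustrates
it. Section 5 realizes the permanent as a projection. Section 6 deals with two
descents and Section 7 with key polynomials. Section 8 states the completeness
results (Corollary~\ref{cor:main}).

\section{Complexity of polynomials}
From Section 2 to Section 7, $K$ is any infinite field. We write $e_i$, $h_i$ and
$s_\lambda$ for the elementary, complete and Schur symmetric polynomials, and put
\[
\Delta(z_1,\dots,z_k):=\prod_{i<j}(z_j-z_i).
\]
The coefficient of $t^i$ in a power series $f$ is denoted by $[t^i]f$.

\subsection{Reductions}
We follow \cite{Bur}. A sequence $(f_n)$ of polynomials over $K$ is a
\emph{$p$-family} if the degree and the number of variables of $f_n$ are
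polynomially bounded. It lies in $\VP$ if $f_n$ has an arithmetic circuit of
polynomial size. It lies in $\VNP$ if
$f_n(x)=\sum_{v\in\{0,1\}^{l(n)}}g_n(x,v)$ for some $(g_n)\in\VP$.

\begin{defn}\label{def:red}
A polynomial $f$ is a \emph{projection} of $g$ if it arises from $g$ by replacing
each variable by a variable or by an element of $K$. Let $(f_n)$ and $(g_n)$ be
$p$-families.
\begin{enumerate}
\item $(f_n)$ is a \emph{$p$-projection} of $(g_n)$ if $f_n$ is a projection of
$g_{l(n)}$ for a polynomially bounded function $l$.
\item $(f_n)$ is \emph{$c$-reducible} to $(g_n)$ if, for such a function $l$,
$f_n$ has a circuit of polynomial size in which gates evaluating $g_{l(n)}$ are
allowed.
\end{enumerate}
\end{defn}

Both relations are transitive, the first implies the second, and $\VP$ is closed
under both. Valiant \cite{Valiant} proved that $(\per_n)$ is $\VNP$-complete
under $p$-projections if $\operatorname{char}K\neq2$.

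\subsection{Taylor expansion at a regular vector}
Let $z\setminus z_j$ denote the list $z=(z_1,\dots,z_k)$ with $z_j$ omitted. Then
$\partial e_i/\partial z_j=e_{i-1}(z\setminus z_j)$, and
\begin{equation}\label{eq:jac}
\det\bigl(e_{k-i}(z\setminus z_j)\bigr)_{1\le i,j\le k}=\pm\Delta(z)
\end{equation}
(see \cite[I.3]{Mac2}). So the Jacobian matrix of $(e_1,\dots,e_k)$ is invertible
at every regular vector. Part (1) of the next lemma is the argument of \cite{BJ}.
Parts (2) and (3) are standard.

\begin{lem}\label{lem:oracle}
Let $f\in K[x_1,\dots,x_N]$ have degree at most $d$. Each of the following has a
circuit of size polynomial in $N$ and $d$, with gates evaluating $f$:
\begin{enumerate}
\item the polynomial $G$ with $f=G(e_1,\dots,e_N)$, if $f$ is symmetric;
\item every homogeneous component of $f$;
\item the quotient $f/\Delta(x)$, if it is a polynomial.
\end{enumerate}
\end{lem}

\begin{proof}
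Fix a regular vector $q\in K^N$ and let $\tau$ be a new variable.

(1) Let $J$ be the Jacobian matrix of $e=(e_1,\dots,e_N)$ at $q$. For variables
$v=(v_1,\dots,v_N)$ put $v(\tau):=e(q)+\tau(v-e(q))$. Define $x^{(0)}:=q$ and
\[
x^{(l+1)}:=x^{(l)}-J^{-1}\bigl(e(x^{(l)})-v(\tau)\bigr)\bmod\tau^{d+1}.
\]
By induction, $x^{(l)}\equiv q\bmod\tau$ and
$e(x^{(l)})\equiv v(\tau)\bmod\tau^{l+1}$ for $l\le d$. The coefficients of
$x^{(d)}$ are polynomials in $v$ with circuits of polynomial size. The polynomial
$f(x^{(d)})$ has degree at most $d^2$ in $\tau$, so its coefficients are obtained
by interpolation from $d^2+1$ values of $f$. It is congruent to $G(v(\tau))$
modulo $\tau^{d+1}$, and $G(v(\tau))$ has degree at most $d$ in $\tau$. The sum
of its first $d+1$ coefficients is therefore $G(v(1))=G(v)$.

(2) Interpolate $f(\tau x)$ in $\tau$.

(3) Put $x(\tau):=q+\tau(x-q)$. Obtain the coefficients of $f(x(\tau))$ by
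interpolation, multiply by the inverse of $\Delta(x(\tau))$ modulo $\tau^{d+1}$,
and set $\tau=1$. The inverse exists because $\Delta(q)\ne0$.
\end{proof}

\section{The operator $\Psi_c$}

\subsection{Schubert polynomials}
We regard $S_r$ as a subgroup of $S_{r+1}$. Let $\sigma_i$ be the transposition
$(i,i+1)$ and put $\partial_i f:=(f-\sigma_if)/(x_i-x_{i+1})$. A \emph{descent}
of $w$ is an index $i$ with $w(i)>w(i+1)$. We use the following properties of
Schubert polynomials \cite[Ch.~IV]{Mac1}.
\begin{itemize}
\item[(S1)] $\partial_i\Sch_w=\Sch_{w\sigma_i}$ if $i$ is a descent of $w$.
Otherwise $\Sch_w$ is symmetric in $x_i$ and $x_{i+1}$.
\item[(S2)] If the numbers $a_i=\#\{j>i\mid w(j)<w(i)\}$ are weakly decreasing,
then $\Sch_w=\prod_i x_i^{a_i}$.
\item[(S3)] If $u\in S_r$ and $v$ fixes $1,\dots,r$, then
$\Sch_{uv}=\Sch_u\Sch_v$.
\item[(S4)] Let $\lambda\neq\emptyset$ be a partition with conjugate $\lambda'$,
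and let $m\ge\lambda'_1$. There is a permutation $u(\lambda,m)$ whose only descent
is $m$ and whose Schubert polynomial is $s_\lambda(x_1,\dots,x_m)$. It fixes all
points outside $[m-\lambda'_1+1,\,m+\lambda_1]$.
\end{itemize}

\subsection{Insertion of large entries}
Fix $m,k\ge1$, and put $N:=m+k$, $X:=(x_1,\dots,x_N)$ and $z:=(z_1,\dots,z_k)$.
For any list $Z$ we put $E_Z(t):=\prod_{x\in Z}(1+xt)$. We define
\[
e_i[X-z]:=[t^i]\frac{E_X(t)}{E_z(t)},\qquad
s_\lambda[X-z]:=\det\bigl(e_{\lambda'_i-i+j}[X-z]\bigr).
\]
If $z_1,\dots,z_k$ are replaced by distinct members of $X$, these become $e_i$
and $s_\lambda$ of the other $m$ members.

\begin{defn}
For $c=(c_1,\dots,c_k)\in\ZZ^k$, let $\Psi_c$ be the $K[x_1,x_2,\dots]$-linear
map on Laurent polynomials in $z$ given by
\[
\Psi_c(z_1^{a_1}\cdots z_k^{a_k}):=\prod_{j=1}^k h_{c_j+a_j}(X).
\]
\end{defn}

\begin{defn}\label{def:w}
Let $r\ge m$ and let $u\in S_r$ satisfy $u(1)<\dots<u(m)$. Suppose that the
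integers $b_j:=c_j+N$ satisfy $b_1>\dots>b_k>r$. We denote by
$w(u,c)\in S_{b_1}$ the permutation
\[
u(1),\dots,u(m),\ b_k,\dots,b_1,\ u(m+1),\dots,u(r),
\]
followed by the unused values in increasing order.
\end{defn}

The next formula is an instance of the Gysin formula for a flag bundle
(cf.\ \cite{DP}). We give a direct proof.

\begin{prop}\label{prop:psi}
Let $u$ and $c$ be as in Definition \ref{def:w}. Let $R(z)$ be a polynomial with
coefficients in $K[x_1,x_2,\dots]$ such that
\begin{equation}\label{eq:R}
R(x_{i_1},\dots,x_{i_k})
=\Sch_u\bigl(X\setminus\{x_{i_1},\dots,x_{i_k}\},x_{N+1},x_{N+2},\dots\bigr)
\end{equation}
for all distinct $i_1,\dots,i_k\le N$. Then
\[
\Sch_{w(u,c)}=\Psi_c\bigl(\Delta(z)R(z)\bigr).
\]
\end{prop}

\begin{proof}
The right side of \eqref{eq:R} is well defined, since $\Sch_u$ is symmetric in
its first $m$ variables. Let $v$ be the permutation
$b_1,\dots,b_k,u(1),\dots,u(r)$, followed by the unused values in increasing
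order. We have
\begin{equation}\label{eq:v}
\Sch_v=x_1^{b_1-1}\cdots x_k^{b_k-1}\,\Sch_u(x_{k+1},x_{k+2},\dots).
\end{equation}
Indeed, this holds by (S2) when $u$ is the longest element of $S_r$. It follows
for every $u\in S_r$ by applying the operators $\partial_{k+i}$ with $1\le i<r$.

We pass from $v$ to $w(u,c)$ by moving $b_j$ from position $j$ to position $N$,
for $j=k,k-1,\dots,1$ in turn. Each $b_j$ passes an increasing sequence of smaller
entries. By (S1), this move applies $\partial_{N-1}\cdots\partial_j$ to a
polynomial $f(x_j;x_{j+1},\dots,x_N)$ which is symmetric in $x_{j+1},\dots,x_N$.
For such $f$, Lagrange's formula for divided differences reads
\[
\partial_{N-1}\cdots\partial_jf
=\sum_{i=j}^N
\frac{f(x_i;x_j,\dots,\widehat{x_i},\dots,x_N)}
{\prod_{j\le l\le N,\ l\ne i}(x_i-x_l)}.
\]
Applying this $k$ times to \eqref{eq:v}, we get
\begin{align*}
\Sch_{w(u,c)}
&=\sum R(x_{i_1},\dots,x_{i_k})\prod_{j=1}^k
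\frac{x_{i_j}^{b_j-1}}{\prod_{l\le N,\ l\notin\{i_1,\dots,i_j\}}(x_{i_j}-x_l)}\\
&=\sum(\Delta R)(x_{i_1},\dots,x_{i_k})\prod_{j=1}^k
\frac{x_{i_j}^{b_j-1}}{\prod_{l\le N,\ l\ne i_j}(x_{i_j}-x_l)},
\end{align*}
where the sums run over distinct $i_1,\dots,i_k\le N$. Because of the factor
$\Delta$, the last sum may be taken over all $k$-tuples. The assertion now follows
from the identity
\[
\sum_{i=1}^N\frac{x_i^{a}}{\prod_{l\le N,\ l\ne i}(x_i-x_l)}=h_{a-N+1}(X)
\qquad(a\ge0).\qedhere
\]
\end{proof}

\begin{rmk}\label{rmk:free}
The identity $E_X(-t)\sum_ih_i(X)t^i=1$ shows that
$K[e_1,\dots,e_l]=K[h_1,\dots,h_l]$ for $l\le N$, and that the passage between
the two sets of generators has circuits of polynomial size. In particular
$e_1,\dots,e_l,h_{l+1},\dots,h_N$ freely generate the symmetric polynomials in
$X$. If $K$ is algebraically closed, then every polynomial of degree at most $N$
with constant term $1$ is $E_X(t)$ for some $X\in K^N$. In that case any values
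of $h_1,\dots,h_N$ in $K$ are attained at a point of $K^N$.
\end{rmk}

\section{Examples}
We first check Proposition~\ref{prop:psi} in a small case. Let $m=k=1$, $u=132$
and $c_1=2$. Then $\Sch_u=x_1+x_2$ and $w(u,c)=1432$. We may take
$R(z)=x_1+x_2+x_3-z_1$. This gives the known polynomial
\begin{align*}
\Sch_{1432}&=(x_1+x_2+x_3)\,h_2(x_1,x_2)-h_3(x_1,x_2)\\
&=x_1^2x_2+x_1x_2^2+x_1^2x_3+x_1x_2x_3+x_2^2x_3.
\end{align*}

If the $c_j$ are far apart and $N$ is large, different variables $z_j$ are sent
by $\Psi_c$ to different free generators $h_i$. By Remark~\ref{rmk:free}, we can
then make $\Psi_c$ extract any Taylor coefficient at a point $p\in K^k$. Write
$z_j=p_j+\eps_j$. For $k=2$, the permanent $y_{11}y_{22}+y_{12}y_{21}$ is the
coefficient of $\eps_1\eps_2$ in each of
\[
(y_{11}\eps_1+y_{12}\eps_2)(y_{21}\eps_1+y_{22}\eps_2),\qquad
\begin{vmatrix}y_{11}&y_{12}\\ y_{21}\eps_1&y_{22}\eps_2\end{vmatrix}\cdot
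\begin{vmatrix}\eps_1&\eps_2\\ 1&1\end{vmatrix}.
\]
The first of these classical expressions is the model for Section 5, and the
second for Section 6.

\section{The permanent as a projection}
In this section $K$ is algebraically closed. Let $y_1,\dots,y_L$ be variables,
with $L\ge1$, and put
\[
Y_l(t):=(1+y_1t)\cdots(1+y_lt)\qquad(0\le l\le L).
\]

\subsection{Prescribing the linear term}
Let $t_1,\dots,t_k\in K$ be distinct and nonzero. Put $p_j:=-1/t_j$, so that
$p=(p_1,\dots,p_k)$ is a regular vector, and put $g:=k+L+1$.

\begin{lem}\label{lem:jet}
For any $a_1,\dots,a_k\in K$ there is $C\in K[t]$ with $C(0)=1$ such that, for
$0\le l\le L$, the polynomial $f(z):=[t^g]\,C(t)Y_l(t)/E_z(t)$ satisfies
\[
f(p)=0,\qquad \frac{\partial f}{\partial z_j}(p)=a_jY_l(t_j)\quad(1\le j\le k).
\]
\end{lem}

\begin{proof}
Put $Q_j(t):=-t\prod_{i\ne j}(1+p_it)$. Then $Q_j(t_i)=0$ for $i\ne j$ and
$Q_j(t_j)\ne0$. Define
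\[
\gamma_j:=\frac{a_j}{Q_j(t_j)},\qquad
C_0(t):=1+\sum_{s=1}^{g}\Bigl(\sum_{i=1}^k\gamma_it_i^{\,g-s}\Bigr)t^s,\qquad
C:=C_0E_p^2.
\]
For every polynomial $Q(t)$ of degree less than $g$ we have
$[t^g]\,C_0Q=\sum_i\gamma_iQ(t_i)$. Now
\[
f(p)=[t^g]\,C_0E_pY_l,\qquad
\frac{\partial f}{\partial z_j}(p)=[t^g]\,C_0Q_jY_l.
\]
Both $E_pY_l$ and $Q_jY_l$ have degree at most $k+L<g$ in $t$, and $E_p$ vanishes
at every $t_i$. This gives the two equalities.
\end{proof}

\begin{prop}\label{prop:nested}
Let $a_{ij}\in K$ for $1\le i,j\le k$, and let $l_1,\dots,l_k\in\{0,\dots,L\}$.
Then
\[
\per\bigl(a_{ij}Y_{l_i}(t_j)\bigr)_{1\le i,j\le k}
\]
is a projection of $\Sch_w$ for a permutation $w$ of $O(k^2(k+L))$ letters.
\end{prop}

\begin{proof}
After permuting the rows we may assume $l_1\le\dots\le l_k$. Put $l_0:=0$ and
\[
B:=g+L,\quad D:=k(g+1),\quad m:=k(B+D),\quad r:=m+kB+1.
\]
Let $u$ be the product of the permutations $u((1^g),m+iB)$ for $1\le i\le k$.
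Since $B>g$, (S4) shows that they are supported on disjoint intervals of
$[m+1,r]$. By (S3),
\[
\Sch_u=\prod_{i=1}^ke_g(x_1,\dots,x_{m+iB}).
\]
Put $c_j:=kB+1+(k-j)D$. Then $c_k+N>r$, so $w:=w(u,c)$ is defined. It permutes
$c_1+N\le2m+k$ letters.

Divide $x_{N+1},\dots,x_{N+kB}$ into consecutive blocks $Z_1,\dots,Z_k$ of length
$B$. Proposition~\ref{prop:psi} gives
\begin{equation}\label{eq:prod}
\Sch_w=\Psi_c(\Delta f_1\cdots f_k),\qquad
f_i(z):=[t^g]\frac{E_XE_{Z_1}\cdots E_{Z_i}}{E_z}.
\end{equation}
The polynomial $\Delta f_1\cdots f_k$ has degree less than $D$ in each $z_j$.

We first substitute constants for $X$. The intervals $[c_j,c_j+D-1]$ are disjoint
and lie in $[1,N]$. By Remark~\ref{rmk:free} there is $X\in K^N$ such that
\[
h_{c_j+a}(X)=\theta_j\,a\,p_j^{\,a-1}\qquad(1\le j\le k,\ 0\le a<D),
\]
where $\theta_1:=\Delta(p)^{-1}$ and $\theta_j:=1$ for $j>1$. For every $f(z)$ of
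degree less than $D$ in each variable, we then have
\begin{equation}\label{eq:coef}
\Psi_c(f)=\Delta(p)^{-1}\,[\eps_1\cdots\eps_k]\,f(p+\eps).
\end{equation}

Next we substitute for $Z_1,\dots,Z_k$ in turn. Let $C_i$ be given by
Lemma~\ref{lem:jet} for $a_{i1},\dots,a_{ik}$. Put the variables $y_l$ with
$l_{i-1}<l\le l_i$ into $Z_i$. At least $g$ places of $Z_i$ remain. Constants in
these places can contribute any factor with constant term $1$ modulo $t^{g+1}$.
We choose them so that
\[
E_XE_{Z_1}\cdots E_{Z_i}\equiv C_iY_{l_i}\pmod{t^{g+1}}.
\]
By Lemma~\ref{lem:jet},
\[
f_i(p+\eps)=\sum_{j=1}^ka_{ij}Y_{l_i}(t_j)\,\eps_j
+(\text{terms of degree at least $2$ in $\eps$}).
\]
The part of degree $k$ in $\eps$ of $(\Delta f_1\cdots f_k)(p+\eps)$ is therefore
$\Delta(p)$ times the product of these $k$ linear forms. The coefficient of
$\eps_1\cdots\eps_k$ in that product is $\per(a_{ij}Y_{l_i}(t_j))$. We conclude by
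\eqref{eq:prod} and \eqref{eq:coef}.
\end{proof}

\subsection{The generic permanent}
Let $J_d$ be the $(d-1)\times d$ matrix whose $i$-th row has entries $1$ in
columns $i$ and $i+1$, and $0$ elsewhere.

\begin{lem}\label{lem:split}
Let $M$ be an $n\times nd$ matrix whose columns are divided into $n$ groups of
size $d$. For each group, append $d-1$ rows which are equal to $J_d$ on that group
and vanish elsewhere. The resulting square matrix has the same permanent as the
$n\times n$ matrix obtained from $M$ by adding up the columns in each group.
\end{lem}

\begin{proof}
In a nonzero term of the permanent, the new rows use all columns but one in each
group. Deleting any column of $J_d$ leaves a matrix with permanent $1$. So the
permanent is the sum of the permanents of the submatrices of $M$ with one column
from each group. The assertion follows by multilinearity.
\end{proof}

\begin{thm}\label{thm:proj}
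Let $K$ be algebraically closed. For every $n$ there is a permutation $w$ of
$O(n^{15})$ letters such that $\per_n$ is a projection of $\Sch_w$.
\end{thm}

\begin{proof}
Put $L:=n^2$, and let $A$ be an $n\times n$ matrix with entries $y_1,\dots,y_L$.
The sums $\eta_l:=y_1+\dots+y_l$ for $1\le l\le L$ form a basis of the linear
forms. So each row of $A$ is a sum of $L$ rows, the $l$-th of which is $\eta_l$
times a constant row. The transpose of Lemma~\ref{lem:split} yields a square
matrix $A'$ of size $nL$ with $\per A'=\per A$ and with the following property:
for each row there is an $l$ such that all entries of that row lie in
$K+K\eta_l$.

Put $k:=nL(L+1)$ and choose distinct nonzero $t_1,\dots,t_k\in K$. Divide them
into groups of size $L+1$, one group for each column of $A'$. We have
$1=[t^0]Y_l$, $\eta_l=[t^1]Y_l$ and $\deg_tY_l\le L$. By Lagrange interpolation,
every element of $K+K\eta_l$ is a $K$-linear combination of the values
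$Y_l(t_j)$, where $t_j$ runs over any one group. In this way we write each column
of $A'$ as a sum of $L+1$ columns.

Lemma~\ref{lem:split} now gives a $k\times k$ matrix with permanent $\per A$ and
with entries of the form $a_{ij}Y_{l_i}(t_j)$. For the appended rows we take
$l_i=0$. Since $k=O(n^5)$, the theorem follows from
Proposition~\ref{prop:nested}.
\end{proof}

\section{The case of two descents}
We return to an arbitrary infinite field. Let $1^l\times w$ be the permutation
which fixes $1,\dots,l$ and sends $l+i$ to $l+w(i)$. The Stanley symmetric
function \cite{Stanley} of $w$ is the stable limit
$F_w=\lim_{l\to\infty}\Sch_{1^l\times w}$ (see \cite{BJS}).

\subsection{Schur polynomials as quotients of determinants}
We take $k=n$. For a single variable $\xi$ and $d\ge0$, put
\begin{equation}\label{eq:phi}
\varphi_d(\xi):=[t^d]\frac{E_X(t)}{1+\xi t}=\sum_{a=0}^d(-\xi)^ae_{d-a}(X).
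\end{equation}

\begin{lem}\label{lem:det}
Let $\lambda$ be a partition with $\lambda_1\le n$, and put
$d_i:=\lambda'_i+n-i$. Then
\[
\det\bigl(\varphi_{d_i}(z_j)\bigr)_{1\le i,j\le n}=\pm\Delta(z)\,s_\lambda[X-z],
\]
where the sign depends only on $n$.
\end{lem}

\begin{proof}
Since $E_X/(1+z_jt)=(E_X/E_z)\,E_{z\setminus z_j}$, we have
\[
\varphi_{d_i}(z_j)=\sum_{l=1}^ne_{\lambda'_i-i+l}[X-z]\;e_{n-l}(z\setminus z_j).
\]
Take determinants and use \eqref{eq:jac}.
\end{proof}

\subsection{Reduction from the permanent}

\begin{thm}\label{thm:two}
For every $n$ there are a permutation $w_n$ of $O(n^4)$ letters with exactly two
descents and an integer $N=O(n^4)$ such that
\begin{enumerate}
\item $\Sch_{w_n}(x_1,\dots,x_N,0,0,\dots)=F_{w_n}(x_1,\dots,x_N)$;
\item $(\per_n)$ is $c$-reducible to the family $(F_{w_n}(x_1,\dots,x_N))$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $d_i:=(2n+1-i)n^2$ for $1\le i\le2n$. Define partitions $\lambda$ and $\mu$
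with $\lambda_1=\mu_1=n$ by
\[
\lambda'_i:=d_i-n+i,\qquad \mu'_i:=d_{n+i}-n+i\qquad(1\le i\le n).
\]
Then $\lambda'_1\le2n^3$ and $\mu'_1\le n^3$. Put
\[
D:=3n^3+1,\quad m:=(n+1)D,\quad m':=m+n+\mu'_1,\quad r:=m'+n.
\]
Let $N:=m+n$ and $u:=u(\lambda,m)\,u(\mu,m')\in S_r$. The first factor lies in
$S_{m+n}$ and the second fixes $1,\dots,m+n$. So the descents of $u$ are $m$ and
$m'$, and
\[
\Sch_u=s_\lambda(x_1,\dots,x_m)\,s_\mu(x_1,\dots,x_{m'}).
\]
Put $c_j:=(n+1-j)D$. Then $c_n+N>r$, and we define $w_n:=w(u,c)$. Its descents
are $N$ and $m'+n$, and it permutes $c_1+N=O(n^4)$ letters.

(1) Proposition~\ref{prop:psi} gives
\begin{equation}\label{eq:F}
\Sch_{w_n}(X,0,0,\dots)
=\Psi_c\bigl(\Delta(z)\,s_\lambda[X-z]\,s_\mu[X-z]\bigr).
\end{equation}
Increase $m$ by $l$ and keep $\lambda,\mu,c$ fixed. Then $w_n$ is replaced by
$1^l\times w_n$, while the right side of \eqref{eq:F} remains the same symmetric
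function, evaluated at $N+l$ variables. This symmetric function is therefore
$F_{w_n}$.

(2) By Lemma~\ref{lem:oracle}(1), it suffices to find a $K$-algebra homomorphism
\[
K[e_1(X),\dots,e_N(X)]\to K[y_{ij}\mid1\le i,j\le n]
\]
which sends \eqref{eq:F} to $\per(y_{ij})$, and under which the images of the
$e_i$ have circuits of polynomial size. By Remark~\ref{rmk:free}, we may
prescribe the images of $e_1,\dots,e_{2n^3}$ and of $h_{2n^3+1},\dots,h_N$ freely.
The circuit bound holds if these images are affine functions of the $y_{ij}$.

Fix a regular vector $p\in K^n$. We choose $e_1,\dots,e_{2n^3}$ so that
\begin{equation}\label{eq:jets}
\varphi_{d_i}(p_j+\eps)\equiv y_{ij}\,\eps^{i-1},\qquad
\varphi_{d_{n+i}}(p_j+\eps)\equiv\eps^{n-i}\pmod{\eps^n}
\end{equation}
for $1\le i,j\le n$. To see that this is possible, take $d=n^2,2n^2,\dots,2n^3$
in turn. Condition \eqref{eq:jets} prescribes $\varphi_d(\xi)$ modulo the
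polynomial $\prod_j(\xi-p_j)^n$ of degree $n^2$. By \eqref{eq:phi}, the
coefficients of $1,\xi,\dots,\xi^{n^2-1}$ in $\varphi_d$ are, up to sign, the
generators $e_d,\dots,e_{d-n^2+1}$, which have not yet been chosen. The other
coefficients have been chosen already. So there is a unique solution, and it is
affine in the $y_{ij}$.

The intervals $[c_j,c_j+D-1]$ are disjoint and lie in $[2n^3+1,N]$. We put
\[
h_{c_j+a}:=\theta_j\,[\eps^{n-1}](p_j+\eps)^a\qquad(1\le j\le n,\ 0\le a<D),
\]
where now $\theta_1:=\Delta(p)$ and $\theta_j:=1$ for $j>1$. The remaining
generators are sent to $0$.

By Lemma~\ref{lem:det}, the argument of $\Psi_c$ in \eqref{eq:F} has degree at
most $d_1+d_{n+1}<D$ in each $z_j$. So the image of \eqref{eq:F} is $\Delta(p)$
times the coefficient of $(\eps_1\cdots\eps_n)^{n-1}$ in this argument at
$z=p+\eps$. We may compute modulo $(\eps_1^n,\dots,\eps_n^n)$, where
$\Delta(p+\eps)$ is a unit. By Lemma~\ref{lem:det} and \eqref{eq:jets}, the image
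is
\[
[(\eps_1\cdots\eps_n)^{n-1}]\ \frac{\Delta(p)}{\Delta(p+\eps)}\,
\det\bigl(y_{ij}\eps_j^{\,i-1}\bigr)\det\bigl(\eps_j^{\,n-i}\bigr).
\]
The product of the two determinants is homogeneous of degree $n(n-1)$ in $\eps$.
Hence only the constant term $1$ of the first factor contributes. That product is
\[
\sum_{\sigma,\rho\in S_n}\operatorname{sgn}(\sigma\rho)
\prod_{j=1}^ny_{\sigma(j)j}\,\eps_j^{\,n-1+\sigma(j)-\rho(j)}.
\]
The required monomial occurs exactly when $\sigma=\rho$, and its coefficient is
$\per(y_{ij})$.
\end{proof}

\section{The case of key polynomials}

\subsection{Key polynomials and Grothendieck polynomials}
Put $\pi_if:=\partial_i(x_if)$. For a reduced word
$w=\sigma_{i_1}\cdots\sigma_{i_l}$, put $\pi_w:=\pi_{i_1}\cdots\pi_{i_l}$. The
\emph{key polynomials} in $N$ variables are the polynomials $\pi_wx^\lambda$,
where $w\in S_N$ and $\lambda$ is a partition with at most $N$ parts. They are
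the Demazure characters of $GL_N$ (see \cite{LS2,RS}).

Let $w_0$ be the longest element of $S_N$. In this subsection
$z=(z_1,\dots,z_N)$, and $\pi^z_w$ denotes the operator $\pi_w$ in these
variables. The double Grothendieck polynomials $\Gro_v(z;\beta)$ for $v\in S_N$
are defined by
\[
\Gro_{w_0}:=\prod_{i+j\le N}\Bigl(1-\frac{\beta_j}{z_i}\Bigr),\qquad
\Gro_{v\sigma_i}:=\pi^z_i\Gro_v\quad\text{if }v(i)>v(i+1).
\]
We use the following properties (see \cite{Lascoux,KM}).
\begin{itemize}
\item[(G1)] For $u\in S_k$, the polynomial $\Gro_u$ does not depend on $N\ge k$.
It involves only $\beta_1,\dots,\beta_k$ and $z_1^{-1},\dots,z_k^{-1}$, and has
degree less than $k$ in each $z_i^{-1}$.
\item[(G2)] After the substitution $\beta_j=1$, $z_i^{-1}=1-\xi_i$, the
homogeneous component of lowest degree of $\Gro_u$ is $\Sch_u(\xi)$.
\end{itemize}

The next identity expresses the known fact that Grothendieck polynomials
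represent structure sheaves of Schubert varieties. We include a proof to fix the
conventions.

\begin{lem}\label{lem:dual}
For every polynomial $f$ in $N$ variables and every $w\in S_N$,
\[
(\pi_wf)(x)=\pi^z_{w_0}\bigl(f(z)\,\Gro_{w_0w}(z;\beta)\bigr)
\Big|_{z_i=x_i,\ \beta_j=x_{N+1-j}}.
\]
\end{lem}

\begin{proof}
We use induction on the length of $w$. Weyl's formula says that
\[
\pi^z_{w_0}f'=\sum_{v\in S_N}v\Bigl(f'\Big/\prod_{i<j}(1-z_j/z_i)\Bigr)
\]
for every Laurent polynomial $f'$. After substituting for $\beta$ we have
$\Gro_{w_0}=\prod_{i<j}(1-x_j/z_i)$. At $z_i=x_{v(i)}$ this vanishes unless $v$ is
the identity, in which case it cancels the denominator. This proves the lemma
when $w$ is the identity.

Next, we have $\pi_{w_0}=\pi_{w_0}\pi_i$ and
\[
\pi_i\bigl((\pi_if)f'\bigr)=(\pi_if)(\pi_if')=\pi_i\bigl(f\,\pi_if'\bigr).
\]
Hence $\pi_{w_0}((\pi_if)f')=\pi_{w_0}(f\,\pi_if')$. If $w(i)<w(i+1)$, then
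$\pi_{w\sigma_i}=\pi_w\pi_i$ and $\pi^z_i\Gro_{w_0w}=\Gro_{w_0w\sigma_i}$. So the
identity for $w$ and $\pi_if$ gives the identity for $w\sigma_i$ and $f$.
\end{proof}

\subsection{Reduction from Schubert polynomials}

\begin{thm}\label{thm:key}
For every $u\in S_k$ there is a key polynomial $\kappa_u$, with $O(k^2)$ variables
and of degree $O(k^3)$, such that $\Sch_u$ has a circuit of size $k^{O(1)}$ with
gates evaluating $\kappa_u$.
\end{thm}

\begin{proof}
Put $M:=2k^2+k$ and $N:=M+k$. For $1\le i\le k$ put
\[
c_i:=2k(k+1-i),\qquad \lambda_i:=c_i+i-1.
\]
Then $\lambda$ is a partition. Define $\kappa_u:=\pi_{w_0u}\,x^\lambda$, where
$w_0\in S_N$.

For $\gamma\in\ZZ_{\ge0}^k$, the Jacobi--Trudi identity \cite[I.3]{Mac2} gives
\[
\pi_{w_0}x^\gamma=\det\bigl(h_{\gamma_i-i+j}(X)\bigr)_{1\le i,j\le k}
=\Psi_c\bigl(\Delta(z_1,\dots,z_k)\,z^{\gamma-\lambda}\bigr).
\]
By (G1), $z^\lambda\Gro_u$ is a polynomial in $z_1,\dots,z_k$. So
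Lemma~\ref{lem:dual} gives
\begin{equation}\label{eq:key}
\kappa_u(x_1,\dots,x_M,1,\dots,1)
=\Psi_c\bigl(\Delta(z_1,\dots,z_k)\,\Gro_u(z;1,\dots,1)\bigr),
\end{equation}
where $X=(x_1,\dots,x_M,1,\dots,1)$. In particular \eqref{eq:key} is symmetric in
$x_1,\dots,x_M$.

We have $\sum_ih_i(x_1,\dots,x_M)t^i=(1-t)^k\sum_ih_i(X)t^i$. By this identity
and Remark~\ref{rmk:free}, the elements $h_1(X),\dots,h_M(X)$ freely generate the
symmetric polynomials in $x_1,\dots,x_M$, and the elementary symmetric polynomials
have circuits of polynomial size in them. By Lemma~\ref{lem:oracle}(1), we can
therefore evaluate \eqref{eq:key} at arbitrary values of these generators.

The intervals $[c_i-k+1,c_i+k-1]$ are disjoint and lie in $[1,M]$. We substitute
\[
h_{c_i+a}(X)\mapsto(1-\xi_i)^{k-1-a}\qquad(1\le i\le k,\ |a|<k).
\]
By (G1), no other generators occur on the right side of \eqref{eq:key}. Under this
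substitution, $\Psi_c$ evaluates its argument at $z_i=(1-\xi_i)^{-1}$ and
multiplies the result by $\prod_i(1-\xi_i)^{k-1}$. Since
\[
\prod_{i=1}^k(1-\xi_i)^{k-1}\cdot
\Delta\Bigl(\frac1{1-\xi_1},\dots,\frac1{1-\xi_k}\Bigr)=\Delta(\xi),
\]
we obtain $\Delta(\xi)$ times the polynomial in (G2). Its lowest homogeneous
component is $\Delta(\xi)\Sch_u(\xi)$. Lemma~\ref{lem:oracle}(2) and (3) complete
the proof.
\end{proof}

\section{Schubert polynomials and Valiant's classes}

\subsection{Membership in $\VNP$}
For Schubert polynomials the following is due to Mukhopadhyay and Qiao \cite{MQ}.

\begin{prop}\label{prop:vnp}
Let $w_n$ be a permutation of polynomially many letters. Then
$(\Sch_{w_n})\in\VNP$. Every $p$-family of key polynomials also lies in $\VNP$.
\end{prop}

\begin{proof}
Valiant's criterion \cite[Proposition 2.20]{Bur} says that a $p$-family of
multilinear polynomials lies in $\VNP$ if its coefficient function is in
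$\#\mathrm{P}/\mathrm{poly}$. It applies to any $p$-family, since we may encode
$x_i^a$ by $x_{i,1}\cdots x_{i,a}$ and then substitute $x_i$ for each $x_{i,j}$.
The coefficients of a Schubert polynomial count reduced words together with
compatible sequences \cite{BJS}. Those of a key polynomial count semistandard
tableaux whose right key is bounded by a given key \cite{LS2}. These objects have
polynomial size and are recognized in polynomial time.
\end{proof}

\subsection{Completeness}

\begin{cor}\label{cor:main}
Let $K$ be an infinite field with $\operatorname{char}K\ne2$.
\begin{enumerate}
\item If $K$ is algebraically closed, there is a family of Schubert polynomials
which is $\VNP$-complete under $p$-projections.
\item There is a family of Schubert polynomials of permutations with two descents
which is $\VNP$-complete under $c$-reductions. The same holds for Stanley
symmetric polynomials of such permutations.
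\item There is a family of key polynomials which is $\VNP$-complete under
$c$-reductions.
\item The polynomials $\Sch_w$ with $w\in S_n$ all have circuits of size
$n^{O(1)}$ if and only if $\VP=\VNP$ over $K$.
\end{enumerate}
\end{cor}

\begin{proof}
For (1) and (2) we take the families in Theorems \ref{thm:proj} and
\ref{thm:two}. For (3) we take $(\kappa_{w_n})$, with $w_n$ as in
Theorem~\ref{thm:two} and $\kappa_{w_n}$ as in Theorem~\ref{thm:key}. These
families lie in $\VNP$ by Proposition~\ref{prop:vnp} and
Theorem~\ref{thm:two}(1). The permanent reduces to each of them in the stated
sense, so they are complete by Valiant's theorem.

In (4), the ``only if'' part follows from (2). For the converse, choose for each
$n$ an element of $S_n$ whose Schubert polynomial has the largest circuit
complexity, and apply Proposition~\ref{prop:vnp}.
\end{proof}

\begin{rmk}
Theorems \ref{thm:proj}, \ref{thm:two} and \ref{thm:key} remain valid in
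characteristic $2$. There the permanent equals the determinant, so they do not
give $\VNP$-completeness.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{ARY} A.~Adve, C.~Robichaux and A.~Yong,
\emph{An efficient algorithm for deciding vanishing of Schubert polynomial
coefficients}, Adv. Math. \textbf{383} (2021), 107669.

\bibitem{BJS} S.~Billey, W.~Jockusch and R.~P.~Stanley,
\emph{Some combinatorial properties of Schubert polynomials},
J. Algebraic Combin. \textbf{2} (1993), 345--374.

\bibitem{BCDJ} M.~Bl\"aser, R.~Curticapean, S.~Dutta and G.~Jindal,
\emph{When are monomial symmetric polynomials hard?}, arXiv:2610.25181.

\bibitem{BJ} M.~Bl\"aser and G.~Jindal,
\emph{On the complexity of symmetric polynomials},
ITCS 2019, LIPIcs \textbf{124}, Art.~47.

\bibitem{Bur} P.~B\"urgisser,
\emph{Completeness and Reduction in Algebraic Complexity Theory},
Springer, 2000.

\bibitem{CKL} P.~Chaugule, M.~Kumar, N.~Limaye, C.~K.~Mohapatra, A.~She and
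S.~Srinivasan,
\emph{Schur polynomials do not have small formulas if the determinant does not},
Comput. Complexity \textbf{32} (2023).

\bibitem{CLS} R.~Curticapean, N.~Limaye and S.~Srinivasan,
\emph{On the VNP-hardness of some monomial symmetric polynomials},
FSTTCS 2022, LIPIcs \textbf{250}.

\bibitem{DP} L.~Darondeau and P.~Pragacz,
\emph{Universal Gysin formulas for flag bundles},
Internat. J. Math. \textbf{28} (2017), 1750077.

\bibitem{KM} A.~Knutson and E.~Miller,
\emph{Gr\"obner geometry of Schubert polynomials},
Ann. of Math. \textbf{161} (2005), 1245--1318.

\bibitem{Lascoux} A.~Lascoux,
\emph{Anneau de Grothendieck de la vari\'et\'e de drapeaux},
The Grothendieck Festschrift, Vol.~III, Birkh\"auser, 1990, 1--34.

\bibitem{LS1} A.~Lascoux and M.-P.~Sch\"utzenberger,
\emph{Polyn\^omes de Schubert},
C. R. Acad. Sci. Paris S\'er. I Math. \textbf{294} (1982), 447--450.

\bibitem{LS2} A.~Lascoux and M.-P.~Sch\"utzenberger,
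\emph{Keys and standard bases},
Invariant Theory and Tableaux, IMA Vol. Math. Appl. \textbf{19},
Springer, 1990, 125--144.

\bibitem{Mac1} I.~G.~Macdonald,
\emph{Notes on Schubert Polynomials},
Publications du LaCIM \textbf{6}, Montr\'eal, 1991.

\bibitem{Mac2} I.~G.~Macdonald,
\emph{Symmetric Functions and Hall Polynomials},
2nd ed., Oxford University Press, 1995.

\bibitem{MQ} P.~Mukhopadhyay and Y.~Qiao,
\emph{Sparse multivariate polynomial interpolation on the basis of Schubert
polynomials}, Comput. Complexity \textbf{26} (2017), 881--909.

\bibitem{RS} V.~Reiner and M.~Shimozono,
\emph{Key polynomials and a flagged Littlewood--Richardson rule},
J. Combin. Theory Ser. A \textbf{70} (1995), 107--143.

\bibitem{Stanley} R.~P.~Stanley,
\emph{On the number of reduced decompositions of elements of Coxeter groups},
European J. Combin. \textbf{5} (1984), 359--372.

\bibitem{Valiant} L.~G.~Valiant,
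\emph{Completeness classes in algebra},
Proc. 11th ACM Symposium on Theory of Computing, 1979, 249--261.

\bibitem{Wachs} M.~L.~Wachs,
\emph{Flagged Schur functions, Schubert polynomials, and symmetrizing operators},
J. Combin. Theory Ser. A \textbf{40} (1985), 276--289.

\end{thebibliography}
\end{document}
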